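\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\renewcommand{\bar}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\sH}{\mathscr H}
\newcommand{\sX}{\mathscr X}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The sharp Sobolev range for the Yamabe problem]{The sharp Sobolev range for the asymptotically hyperbolic Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Sobolev classes of asymptotically hyperbolic metrics for which the Yamabe problem always has a weak solution. If the conformal compactification is bounded, uniformly positive, and lies in one of the fortified spaces $\sH^{s,p;m}$ or $\sX^{s,p;m}$ of Allen, Lee and Maxwell, then a solution exists when $sp>(n+2)/2$, and also when $sp=(n+2)/2$ and $s\ge2$. In all other cases there is a continuous metric for which no solution exists, even locally.

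In particular, for $W^{1,p}$ compactifications the known condition $p>n$ can be replaced by the sharp condition $p>(n+2)/2$. Solutions of finite energy exist and are unique for $p\ge n$, while uniqueness can fail for $p<n$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold with $n\ge3$, and set
\[
q=\frac{n+2}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad b=n(n-1).
\]
The conformal metric $\tilde g=\Theta^{q-1}g$ has the scalar curvature $-b$ of hyperbolic space when
\begin{equation}\label{eq:Y}
-a\Delta_g\Theta+\R[g]\Theta+b\,\Theta^q=0.
\end{equation}
In terms of $\ell=\log\Theta$ the same condition reads
\begin{equation}\label{eq:logY}
-a\big(\Delta_g\ell+|d\ell|_g^2\big)+\R[g]+b\,\Theta^{q-1}=0.
\end{equation}
For asymptotically hyperbolic $g$, the Yamabe problem asks for a solution with $\Theta=1$ on the boundary at infinity.

For smooth compactifications the problem was solved in work of Loewner and Nirenberg \cite{LN}, Aviles and McOwen \cite{AM}, Mazzeo \cite{Maz}, and Andersson, Chru\'sciel and Friedrich \cite{ACF}. Weaker asymptotic conditions of H\"older or pointwise type are treated in \cite{AILS,HN}. The closest predecessor of this paper is the work of Allen, Lee and Maxwell \cite{ALM}. They introduced the fortified spaces $\sH^{s,p;m}$ and $\sX^{s,p;m}$, whose elements have $s$ derivatives in $L^p$ in the interior and $m$ derivatives up to the boundary. They proved that there is a unique solution, in the class of the compactified metric, for
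\[
\sH^{s,p;m}\ \text{ with } n/p<m\le n,\qquad\quad
\sX^{s,p;m}\ \text{ with } s>n/p,\ 1\le m<n.
\]
This covers $W^{1,p}$ compactifications with $p>n$. The condition $sp>n$ also appears in the results for closed manifolds of Maxwell \cite{Max}, Zhang \cite{Zha}, and Avalos, Cogo and Royo Abrego \cite{ACR}.

When $sp>n$ the metric is H\"older continuous and linear elliptic theory applies. Scalar curvature, however, is defined as a distribution for bounded metrics as soon as $sp\ge2$; see \cite{GTr,LL}. We show that the threshold for solvability lies strictly between these values, at $sp=(n+2)/2$.

\subsection*{Main results}
Let $M$ be the interior of a smooth, compact, connected manifold $\bar M$ with nonempty boundary, and let $\rho$ be a smooth defining function for $\partial M$. Throughout we assume
\[
1<p<\infty,\qquad m\in\mathbb N,\qquad s\in\mathbb R,\qquad s\ge m\ge1,\qquad sp\ge2.
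\]
The fortified spaces are recalled in \S\ref{sec:metrics}. They satisfy $\sX^{s,p;m}\subset\sH^{s,p;m}\subset\sH^{m,p;m}=W^{m,p}(\bar M)$. We call $g=\rho^{-2}\bar g$ \emph{asymptotically hyperbolic of class $\sH^{s,p;m}$}, or \emph{of class $\sX^{s,p;m}$}, if $\bar g$ belongs to that space, the trace of $|d\rho|_{\bar g}$ on $\partial M$ is $1$, and
\begin{equation}\label{eq:bounded}
C^{-1}\hat g\le\bar g\le C\hat g\quad\text{a.e.}
\end{equation}
for a smooth metric $\hat g$ on $\bar M$. Condition \eqref{eq:bounded} is automatic for the continuous compactifications of \cite{ALM}.

A \emph{weak solution} on an open set is a function $\Theta=e^\ell$ such that $\ell\in W^{1,2}_\loc$, $\Theta^{q-1}\in L^1_\loc$, and \eqref{eq:logY} holds in the sense of distributions. The two integrability conditions say only that $\tilde g$ has locally integrable components and locally square-integrable Christoffel symbols. A \emph{Yamabe factor} is a weak solution on $M$ with $\ell\in W^{1,1}_0(\bar M)$, so that $\Theta=1$ on $\partial M$ in the sense of traces. Finally, put
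\[
P=\min(sp,n),\qquad \kappa=\min(p,2),\qquad d\mu=\rho^{-\kappa}dV_{\bar g}=\rho^{n-\kappa}dV_g .
\]

\begin{theorem}[Existence Theorem]\label{thm:exist}
Every asymptotically hyperbolic metric of class $\sH^{s,p;m}$ on $M$ has a Yamabe factor if and only if
\begin{equation}\label{eq:range}
sp>\frac{n+2}2,\qquad\text{or}\qquad sp=\frac{n+2}2\ \text{ and }\ s\ge2.
\end{equation}
The same holds for the class $\sX^{s,p;m}$. More precisely:
\begin{enumerate}
\item If \eqref{eq:range} holds, every such metric has a Yamabe factor $\Theta=e^\ell$ that also solves \eqref{eq:Y} in the sense of distributions and satisfies
\[
\int_M\big(|d\ell|_g^2+\ell^2\big)\,d\mu<\infty,\qquad \Theta^{\frac2{n-2}}\in L^P(\bar M).
\]
If $sp>(n+2)/2$, then in addition $\big|d\big(\Theta^{\frac{P-2}{n-2}}\big)\big|_g\in L^2(d\mu)$.
\item If \eqref{eq:range} fails, there is a continuous asymptotically hyperbolic metric of class $\sX^{s,p;m}$, with $\bar g$ smooth away from one point $o\in M$, that has the following property. For every weak solution $\Theta$ on a punctured neighborhood of $o$, the function $\Theta^{q-1}$ is not integrable near $o$.
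\end{enumerate}
\end{theorem}

The boundary index $m$ does not appear in \eqref{eq:range}. When $p\ge2$, the quantity $\int|d\ell|_g^2\,d\mu$ is the Dirichlet energy with respect to $\bar g$, and so $\ell\in W^{1,2}_0(\bar M)$.

The value $sp=n$ remains the threshold for the other conclusions of \cite{ALM}.

\begin{theorem}[Uniqueness Theorem]\label{thm:unique}\strut
\begin{enumerate}
\item Let $g$ be asymptotically hyperbolic with $\bar g\in W^{1,n}(\bar M)$. This includes the class $\sH^{s,p;m}$ with $mp\ge n$ and the class $\sX^{s,p;m}$ with $sp\ge n$. Then \eqref{eq:Y} has exactly one solution $\Theta\in W^{1,2}(\bar M)$ that is positive a.e.\ and has trace $1$.
\item If \eqref{eq:range} holds and $sp<n$, there is an asymptotically hyperbolic metric of class $\sX^{s,p;m}$ on the ball with two distinct Yamabe factors, each having all the properties in Theorem \ref{thm:exist}(1).
\item If $sp\le n$, there is a continuous asymptotically hyperbolic metric of class $\sX^{s,p;m}$ on $M$ that has no bounded Yamabe factor.
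\end{enumerate}
\end{theorem}

By part (1), our solution is that of \cite{ALM} whenever their theorem applies. By part (3), one cannot ask that $\tilde g$ remain in the class of $g$ when $sp\le n$. For $W^{1,p}$ compactifications, then, existence holds in general exactly when $p>(n+2)/2$, uniqueness exactly when $p\ge n$, and boundedness of the conformal factor exactly when $p>n$. We do not decide uniqueness in the class $\sH^{s,p;m}$ when $mp<n\le sp$.

The exponent $(n+2)/2$ has a simple explanation. A perturbation of the metric in a ball of radius $r$ contributes about $r^{n-sp}$ to the $p^{\rm th}$ power of the $H^{s,p}$ norm. If it creates enough negative curvature, it acts on the surrounding solution as a source of strength about $r^{(n-2)/2}$. The two powers agree when $sp=(n+2)/2$.

\subsection*{Organization}
In \S\ref{sec:metrics} we reduce the hypotheses on $g$ to one integral bound. Section \ref{sec:yamabe} contains the existence and uniqueness proofs. The tools needed for the counterexamples are developed in \S\ref{sec:lower}, and the counterexamples are built in \S\ref{sec:counter}. Techniques taken from other work are credited where they are used.

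\section{Asymptotically hyperbolic metrics}\label{sec:metrics}

\subsection{Fortified spaces}
As in \cite{ALM}, cover $M$ by the images of M\"obius parametrizations $\Phi_i\colon B\to M$, where $B$ is a fixed ball with closure in the open upper half-space. Apart from finitely many interior charts, these have the form $(x,y)\mapsto(\theta_i+\rho_ix,\rho_iy)$ in boundary coordinates. The images have bounded overlap, $\rho$ is comparable to $\rho_i$ on $\Phi_i(B)$, and $\sum\rho_i^n<\infty$.

Let $\hat\nabla$ be the connection of $\hat g$. For a covariant $2$-tensor $T$ consider the numbers
\[
N_{i,j}=\big\|\rho_i^{-2-j}\,\Phi_i^*\hat\nabla^jT\big\|_{H^{s-j,p}(B)},\qquad 0\le j\le m,
\]
where $H^{s,p}$ is the Bessel potential space. Then $T\in\sH^{s,p;m}$ if $\sum_{i,j}\rho_i^nN_{i,j}^p<\infty$, and $T\in\sX^{s,p;m}$ if the $N_{i,j}$ are bounded. Norms of $\hat\nabla^k\bar g$ are taken with respect to $\hat g$. All other norms and inner products refer to $g$ unless marked otherwise.

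We use the Gagliardo--Nirenberg inequality on $\Rn$ in the form
\begin{equation}\label{eq:GN}
\|\partial^ku\|_{L^{sp/k}}\lesssim\|u\|_{H^{s,p}}^{k/s}\|u\|_{L^\infty}^{1-k/s},\qquad k\in\mathbb N,\quad 1\le k\le s;
\end{equation}
see \cite{BM}. By extension it also holds on $B$ and on $\bar M$.

\begin{lemma}\label{lem:GN}
Let $g$ be asymptotically hyperbolic of class $\sH^{s,p;m}$. If $k\in\{1,2\}$, $k\le s$, and $p\le r\le sp/k$, then
\[
\int_M\big(\rho^k|\hat\nabla^k\bar g|\big)^r\rho^{-p}\,dV_{\bar g}<\infty .
\]
Moreover, $\bar g\in W^{1,n}(\bar M)$ if $mp\ge n$, or if $g$ is of class $\sX^{s,p;m}$ with $sp\ge n$.
\end{lemma}

\begin{proof}
The matrices $G_i=\rho_i^{-2}\Phi_i^*\bar g$ are uniformly bounded, and the Christoffel symbols of $\Phi_i^*\hat\nabla$ are $O(\rho_i)$ together with all their derivatives. The terms $j=0,1$ in the definition therefore give
\[
\sum_i\rho_i^{n-p}\|\partial G_i\|_{H^{s-1,p}(B)}^p<\infty .
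\]
Apply \eqref{eq:GN} and the Poincar\'e inequality to $G_i$ minus its mean. This gives $\int_B|\partial^kG_i|^r\lesssim\|\partial G_i\|^p_{H^{s-1,p}}$ for $r=sp/k$. The same bound is clear for $r=p$, and so holds for intermediate $r$. Multiplying by $\rho_i^{n-p}$ and summing proves the first claim; the terms coming from the connection are of lower order and are summable because $\sum\rho_i^n<\infty$.

By \eqref{eq:GN}, $W^{m,p}\cap L^\infty\subset W^{1,mp}$ on $\bar M$, which settles the case $mp\ge n$. In the remaining case, Sobolev embedding gives $\|\partial G_i\|_{L^n}\lesssim\|\partial G_i\|_{H^{s-1,p}}\lesssim\rho_i$, and we sum $n^{\rm th}$ powers.
\end{proof}

We also need Hardy's inequalities
\begin{align}
\|u/\rho\|_{L^r(\bar M)}&\lesssim\|u\|_{W^{1,r}(\bar M)},&&u\in W^{1,r}_0(\bar M),\ r>1,\label{eq:hardy1}\\
\int\zeta^2\,d\mu&\lesssim\int|d\zeta|^2\,d\mu,&&\zeta\in W^{1,2}_c(M),\label{eq:hardy2}
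\end{align}
where the subscript $c$ denotes compact support. Since $\kappa>1$, both follow from the one-dimensional Hardy inequality in a collar, together with the Poincar\'e inequality in the interior.

\subsection{Scalar curvature}
Since $sp\ge2$, Lemma \ref{lem:GN} gives $\bar g\in W^{1,2}_\loc(M)$. As in \cite{LL}, the scalar curvature is defined by writing its second-order part in divergence form:
\[
\R[\bar g]=\Div_{\bar g}Y+Y_0,\qquad |Y|_{\bar g}\lesssim|\hat\nabla\bar g|,\qquad|Y_0|\lesssim1+|\hat\nabla\bar g|^2 .
\]
It acts on test functions in $\mathcal T=L^\infty\cap W^{1,2}_c(M)$, as do the other terms of \eqref{eq:logY}. The usual formula for a smooth conformal change continues to hold, as one sees by mollifying $\bar g$.

\begin{proposition}\label{prop:curv}
Let $g$ be asymptotically hyperbolic of class $\sH^{s,p;m}$. Then $\R[g]+b=\Div_gV+f$, where the vector field $V$ and the function $f$ satisfy
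\[
|V|+\rho|\hat\nabla\bar g|+|\rho\Delta_{\bar g}\rho|+\big|1-|d\rho|^2_{\bar g}\big|\le K,\qquad |f|\le K+K^2
\]
for a function $K$ with
\begin{equation}\label{eq:K}
\int_M(K^2+K^P)\,d\mu<\infty .
\end{equation}
If $s\ge2$ we may take $V=0$. If $(s,p,m)=(1,n,1)$, then also $K\in L^n(dV_g)$.
\end{proposition}

\begin{proof}
Let $e=1-|d\rho|_{\bar g}^2$. We have $\R[g]+b=be+2(n-1)\rho\Delta_{\bar g}\rho+\rho^2\R[\bar g]$, so we may take
\[
V=\rho^2Y,\qquad f=be+2(n-1)\rho\Delta_{\bar g}\rho+(n-2)\rho\,d\rho(Y)+\rho^2Y_0 .
\]
The pointwise bounds hold when $K$ is a large multiple of $K_1=\rho+\rho|\hat\nabla\bar g|+|e|$. Since $\bar g\in W^{1,\kappa}(\bar M)$ and $e\in W^{1,\kappa}_0(\bar M)$, inequality \eqref{eq:hardy1} gives $K_1\in L^\kappa(d\mu)$. Since $\rho$ and $e$ are bounded, Lemma \ref{lem:GN} then gives $K_1\in L^{sp}(d\mu)$. This proves \eqref{eq:K}, because $\kappa\le2\le P\le sp$. If $\bar g\in W^{1,n}(\bar M)$, then \eqref{eq:hardy1} with $r=n$ gives $K_1\in L^n(dV_g)$.

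If $s\ge2$, put $K_2=\rho^2|\hat\nabla^2\bar g|$. Take $V=0$ and $f=\R[g]+b$, and let $K$ be a large multiple of $K_1+\min(K_2,K_2^{1/2})$. Then
\[
K^2\lesssim K_1^2+K_2^\kappa,\qquad K^{sp}\lesssim K_1^{sp}+K_2^{sp/2}.
\]
By Lemma \ref{lem:GN}, $K_2/\rho\in L^p(\bar M)\subset L^\kappa(\bar M)$ and $K_2\in L^{sp/2}(d\mu)$. Hence \eqref{eq:K} holds again.
\end{proof}

We say that $\Theta$ solves \eqref{eq:Y} in the sense of distributions if
\begin{equation}\label{eq:weak}
\int\Big[a\langle d\Theta,d\phi\rangle-\langle V,d(\Theta\phi)\rangle+f\Theta\phi+b(\Theta^q-\Theta)\phi\Big]dV_g=0
\end{equation}
for all $\phi\in C_c^\infty(M)$, each term being integrable. We also record the identity
\begin{equation}\label{eq:div}
\Div_g\big(\rho^{n-k}\nabla\log\rho\big)=\rho^{n-k}\big(\rho\Delta_{\bar g}\rho-(k-1)|d\rho|_{\bar g}^2\big),\qquad k\in\mathbb R,
\end{equation}
and note that $|d\log\rho|=|d\rho|_{\bar g}$ is bounded.

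\section{The Yamabe problem}\label{sec:yamabe}

Assume \eqref{eq:range}, and define $\gamma\in[0,1]$ by
\[
q+\gamma=\frac{2P}{n-2},\qquad\text{so that}\qquad \frac{q+\gamma}{q-1}=\frac P2,\qquad\frac{1+\gamma}2=\frac{P-2}{n-2}.
\]
If $\gamma=0$ then $s\ge2$, and we take $V=0$.

When $sp<n$ the conformal Laplacian need not be bounded below, even locally, so we control the curvature by means of the nonlinear term. The construction has three steps. We solve truncated problems and prove a uniform estimate, then pass to the limit in \eqref{eq:Y}, and finally deduce \eqref{eq:logY}. The test functions are in the tradition of the $L^1$ theory of equations with absorption \cite{BS,BGV}. For the relation between a Schr\"odinger equation with distributional potential and its logarithmic form, see \cite{JMV}.

\subsection{A priori estimate}
For large $j$ let $\Omega_j=\{\rho>1/j\}$. Let $V_j$ and $f_j$ equal $V$ and $f$ on $\{K\le j\}$ and vanish elsewhere. The functional
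\[
u\mapsto\int_{\Omega_j}\Big[a|du|^2-\langle V_j,d(u^2)\rangle+(f_j-b)u^2+\frac{2b}{q+1}|u|^{q+1}\Big]dV_g
\]
is coercive and weakly lower semicontinuous on $1+W^{1,2}_0(\Omega_j)$, and is unchanged by $u\mapsto|u|$. It therefore has a minimizer $u_j\ge0$. This minimizer satisfies \eqref{eq:weak}, with $V_j,f_j$ in place of $V,f$, for all $\phi\in W^{1,2}_0(\Omega_j)$.

Dropping the term $bu_j^q$ shows that $u_j$ is a subsolution of a linear divergence-form equation with bounded coefficients. By De Giorgi--Nash--Moser theory \cite[Chapter 8]{GT} it is bounded. It then solves such an equation, so it is continuous on $\bar\Omega_j$ and, by the Harnack inequality, positive. Extend $u_j$ by $1$ to $M$ and set $\ell_j=\log u_j\in\mathcal T$.

\begin{lemma}\label{lem:apriori}
Let $\psi(u)=u^{1+\gamma}-1$ and $D(u)=(u^{q-1}-1)\psi(u)\ge0$. Then, uniformly in $j$,
\[
\int\Big[(1+\gamma u_j^{1+\gamma})|d\ell_j|^2+\ell_j^2+D(u_j)\Big]d\mu\lesssim\int(K^2+K^P)\,d\mu .
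\]
\end{lemma}

\begin{proof}
We drop the index $j$. Let
\[
I(u)=\int_1^u\frac{\psi(t)}t\,dt=\frac{\psi(u)}{1+\gamma}-\ell,\qquad\text{so that}\qquad0\le I\le|\psi|+|\ell| .
\]
Testing the equation with $\rho^{n-\kappa}\psi(u)/u$ gives
\begin{multline*}
a\int(1+\gamma u^{1+\gamma})|d\ell|^2d\mu+b\int D\,d\mu+a(n-\kappa)\int\langle dI,d\log\rho\rangle\,d\mu\\
=\int\Big[(1+\gamma)u^{1+\gamma}\langle V,d\ell\rangle+(n-\kappa)\psi\langle V,d\log\rho\rangle-f\psi\Big]d\mu .
\end{multline*}
By \eqref{eq:div} and $\kappa>1$,
\[
\int\langle dI,d\log\rho\rangle\,d\mu=\int I\big((\kappa-1)|d\rho|^2_{\bar g}-\rho\Delta_{\bar g}\rho\big)d\mu\ge-\int K(|\psi|+|\ell|)\,d\mu .
\]
The term containing $\langle V,d\ell\rangle$ vanishes if $\gamma=0$. Otherwise it is at most $\frac{a\gamma}2u^{1+\gamma}|d\ell|^2+CK^2(1+|\psi|)$. Therefore
\begin{equation}\label{eq:pre}
\int\Big[(1+\gamma u^{1+\gamma})|d\ell|^2+D\Big]d\mu\lesssim\int\Big[K^2+K|\ell|+(K+K^2)|\psi|\Big]d\mu .
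\end{equation}

For every $\eps>0$ we have the pointwise bound
\[
(K+K^2)|\psi|\le\eps D+C_\eps(K^2+K^P).
\]
Where $u\le2$, this follows from $|\psi|\le3$ and $\psi^2\lesssim D$. Where $u>2$, we have $|\psi|\le u^{1+\gamma}\le u^{q+\gamma}\lesssim D$. There we use $K\le\eps+K^2/\eps$, together with Young's inequality $K^2u^{1+\gamma}\le\eps u^{q+\gamma}+C_\eps K^P$.

By \eqref{eq:hardy2} we also have $\int K|\ell|\,d\mu\le\eps\int|d\ell|^2d\mu+C_\eps\int K^2d\mu$. Absorbing the small terms in \eqref{eq:pre} and using \eqref{eq:hardy2} once more completes the proof.
\end{proof}

\subsection{Passage to the limit}
Along a subsequence, $\ell_j\to\ell$ weakly in $W^{1,2}_\loc(M)$ and almost everywhere. Put $\Theta=e^\ell$. The bounds in Theorem \ref{thm:exist}(1) follow from Lemma \ref{lem:apriori} by lower semicontinuity. Since $\kappa>1$, the Cauchy--Schwarz inequality gives
\[
\int|d\zeta|_{\bar g}\,dV_{\bar g}\le\Big(\int\rho^{\kappa-2}dV_{\bar g}\Big)^{1/2}\Big(\int|d\zeta|^2d\mu\Big)^{1/2}\lesssim\|d\zeta\|_{L^2(d\mu)} .
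\]
Thus the Hilbert space completion of $C_c^\infty(M)$ in the last norm embeds in $W^{1,1}_0(\bar M)$. The $\ell_j$ are bounded in this Hilbert space, so $\ell\in W^{1,1}_0(\bar M)$.

\begin{lemma}\label{lem:limit}
We have $u_j\to\Theta$ in $L^q_\loc(M)$, and $\Theta$ satisfies \eqref{eq:weak}.
\end{lemma}

\begin{proof}
Note that $K^2\in L^{q'}_\loc$, since the conjugate exponent $q'=(n+2)/4$ is at most $P/2$. We claim that $u_j^q$ is locally uniformly integrable, and that $u_j^{\sigma/2}$ is bounded in $W^{1,2}_\loc$ for some $\sigma\in(0,2]$ with $2-\sigma\le q$. If $\gamma>0$, this follows from Lemma \ref{lem:apriori} with $\sigma=1+\gamma$.

Suppose $\gamma=0$, so that $V=0$. Let $\tau=\min(\frac12,q-1)$ and $\zeta(t)=(1-(k/t)^\tau)_+$ with $k>1$. Test the equation with $\eta\zeta(u_j)$, where $0\le\eta\in C_c^\infty(M)$. In the term containing $d\eta$ we integrate by parts, using $0\le\int_0^u\zeta\le u\mathbf 1_{\{u>k\}}$ and $|\Delta_g\eta|\le C_\eta(1+K)$. This gives
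\[
\int\eta\big[a\zeta'(u_j)|du_j|^2+b\zeta(u_j)u_j^q\big]dV_g\le C_\eta\int_{\supp\eta\,\cap\{u_j>k\}}(1+K^2)u_j\,dV_g .
\]
The sequence $u_j$ is bounded in $L^q_\loc$, so the last domain of integration has measure $O(k^{-q})$. By H\"older's inequality, the right side tends to zero as $k\to\infty$, uniformly in $j$. Since $\zeta\ge1-2^{-\tau}$ on $[2k,\infty)$, this proves uniform integrability. Taking $k=2$, and using Lemma \ref{lem:apriori} on $\{u_j\le2\}$, proves the rest of the claim with $\sigma=1-\tau$.

Vitali's theorem now gives $u_j\to\Theta$ in $L^q_\loc$. Hence $f_ju_j\to f\Theta$ and $V_ju_j\to V\Theta$ in $L^1_\loc$. In the product
\[
du_j=\tfrac2\sigma\,u_j^{1-\sigma/2}\cdot d(u_j^{\sigma/2})
\]
the first factor converges strongly in $L^2_\loc$ and the second converges weakly. So $du_j\to d\Theta=\Theta\,d\ell$ weakly in $L^1_\loc$. If $\gamma>0$, then $V_ju_j^{1-\sigma/2}$ also converges strongly in $L^2_\loc$, because its squared norm is dominated by $K^2(1+u_j)$, which converges in $L^1_\loc$. We can thus pass to the limit in every term of \eqref{eq:weak}, and $|V||d\Theta|\in L^1_\loc$.
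\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}(1)]
It remains to prove \eqref{eq:logY}. For $\phi\in\mathcal T$ let
\[
\Lambda(\phi)=\int\Big[a\langle d\ell,d\phi\rangle-a|d\ell|^2\phi-\langle V,d\phi\rangle+\big(f+b(\Theta^{q-1}-1)\big)\phi\Big]dV_g .
\]
The corresponding expression $\Lambda_j(\phi)$, formed with $u_j,V_j,f_j$, vanishes for bounded $\phi\in W^{1,2}_0(\Omega_j)$, as we see by testing with $\phi/u_j$. For $\phi\ge0$ the integral $\int|d\ell_j|^2\phi\,dV_g$ is weakly lower semicontinuous, and the other terms converge. Hence $\Lambda(\phi)\ge0$ whenever $0\le\phi\in\mathcal T$.

Fix $0\le\phi\in C_c^\infty(M)$ and let $\Theta_k=\min(\Theta,k)$ for $k>0$. Then $\phi\Theta_k\in\mathcal T$ and $\langle d\ell,d\Theta_k\rangle\le\Theta_k|d\ell|^2$. Therefore
\[
\Lambda(\phi\Theta_k)\le\int\Big[a\Theta_k\langle d\ell,d\phi\rangle-\langle V,d(\phi\Theta_k)\rangle+\big(f+b(\Theta^{q-1}-1)\big)\phi\Theta_k\Big]dV_g .
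\]
As $k\to\infty$ the right side tends to zero, by dominated convergence and \eqref{eq:weak}. The left side is nonnegative and nondecreasing in $k$, so it vanishes for every $k>0$. As $k\to0$, we have $\Theta_k/k\to1$ boundedly a.e., and also in $W^{1,2}_\loc$, since $|d\Theta_k|/k\le|d\ell|\mathbf 1_{\{\Theta<k\}}$. Thus $\Lambda(\phi)=0$.
\end{proof}

\subsection{Uniqueness}
We use an estimate of Agmon type \cite{Ag} to show that the difference of two solutions is square integrable, and then use the positivity of a quadratic form.

\begin{proof}[Proof of Theorem \ref{thm:unique}(1)]
The classes listed in the statement have $\bar g\in W^{1,n}(\bar M)$ by Lemma \ref{lem:GN}. Apply the construction above with $(s,p,m)=(1,n,1)$, so that $\kappa=2$ and $\gamma=1$. By Lemma \ref{lem:apriori}, $u_j-1$ is bounded in $W^{1,2}_0(\bar M)$. Hence $\Theta-1\in W^{1,2}_0(\bar M)$, which proves existence. For the rest of the proof all integrals are taken with respect to $dV_g$. Recall that $K\in L^n(dV_g)$.

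\textbf{Lower bound for $\Theta$.} Let $\vartheta_j=\min(\max(-\ell_j,0),1)$. Since $1-u_j^{q-1}\gtrsim\vartheta_j$ where $u_j\le1$, the identity $\Lambda_j(-\vartheta_j^{n-1})=0$ yields
\[
\int\big[\vartheta_j^{n-2}|d\vartheta_j|^2+\vartheta_j^n\big]\lesssim\int\big[K\vartheta_j^{n-2}|d\vartheta_j|+(K+K^2)\vartheta_j^{n-1}\big].
\]
Hence $\int\vartheta_j^n\lesssim\int(K^2\vartheta_j^{n-2}+K\vartheta_j^{n-1})$, and Young's inequality gives $\int\vartheta_j^n\lesssim\int K^n$. By Fatou's lemma, $(1-\Theta^{q-1})_+\in L^n(dV_g)$.

\textbf{The quadratic form.} For $\zeta\in W^{1,2}_c(M)$ set
\[
\mathcal Q(\zeta)=\int\Big[a|d\zeta|^2-\langle V,d(\zeta^2)\rangle+\big(f+b(\Theta^{q-1}-1)\big)\zeta^2\Big].
\]
Because $V\in L^n_\loc$ and $f,\Theta^{q-1}\in L^{n/2}_\loc$, this form is continuous on functions supported in a fixed compact set. For bounded $\zeta$, the identity $\Lambda(\zeta^2)=0$ gives $\mathcal Q(\zeta)=a\int|d\zeta-\zeta\,d\ell|^2$. So $\mathcal Q\ge0$.

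Write $\|\zeta\|^2=\int(|d\zeta|^2+\zeta^2)$. By \eqref{eq:bounded}, summing the Sobolev inequality over M\"obius charts gives $\|\zeta\|_{L^{2n/(n-2)}}\lesssim\|\zeta\|$. Suppose $\zeta$ is supported in $\{\rho<r\}$. For any fixed $W\in L^n(dV_g)$ we then have $\int W^2\zeta^2\le o(1)\|\zeta\|^2$ as $r\to0$. Applying this to $K$ and $(1-\Theta^{q-1})_+$ gives
\[
\mathcal Q(\zeta)\ge a\int|d\zeta|^2-o(1)\|\zeta\|^2,\qquad \int|d\rho|_{\bar g}^2\zeta^2\le\int\zeta^2+o(1)\|\zeta\|^2 .
\]
Expanding $\int|d\zeta-\frac{n-1}2\zeta\,d\log\rho|^2\ge0$ and using \eqref{eq:div} with $k=n$ gives, in the same way,
\[
\int|d\zeta|^2\ge\frac{(n-1)^2}4\int\zeta^2-o(1)\|\zeta\|^2 .
\]
Let $\alpha=\frac{n-2}2$. Since $\alpha<\frac{n-1}2$, there are $r,c>0$ such that
\begin{equation}\label{eq:coercive}
\mathcal Q(\zeta)\ge\int\big(a\alpha^2|d\rho|^2_{\bar g}+c\big)\zeta^2\qquad\text{if }\supp\zeta\subset\{\rho<r\}.
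\end{equation}

\textbf{Comparison.} Let $\Theta'$ be a second solution and put $z=\Theta'-\Theta\in W^{1,2}_0(\bar M)$. By \eqref{eq:hardy1}, $\rho^\alpha z\in L^2(dV_g)$. For both solutions, \eqref{eq:weak} extends by continuity to $\phi\in W^{1,2}_c(M)$. Subtract the two equations and take $\phi=\eta^2z$, with $\eta$ Lipschitz and compactly supported. We obtain
\begin{equation}\label{eq:cacc}
\mathcal Q(\eta z)+\int\eta^2\mathcal N=a\int z^2|d\eta|^2,\qquad \mathcal N=b\,\Theta'\big(\Theta'^{\,q-1}-\Theta^{q-1}\big)z\ge0 .
\end{equation}

Let $\xi_k=\xi(k\rho)$, where $\xi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then $|d\xi_k|$ is uniformly bounded and supported in $\{\rho\le2/k\}$. Let $\chi$ be smooth, supported in $\{\rho<r\}$ and equal to $1$ near $\partial M$. Let $\omega_t=\min(1,(\rho/t)^\alpha)$, so that $|d\omega_t|\le\alpha|d\rho|_{\bar g}\,\omega_t$ and $\omega_tz\in L^2(dV_g)$.

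Take $\eta=\xi_k\chi\omega_t$ in \eqref{eq:cacc}, apply \eqref{eq:coercive}, and let $k\to\infty$. The terms containing $\alpha^2$ cancel, leaving
\[
c\int\chi^2\omega_t^2z^2\le C\int_{\supp d\chi}z^2
\]
with $C$ independent of $t$. Letting $t\to0$ shows that $z\in L^2(dV_g)$. Finally take $\eta=\xi_k$ in \eqref{eq:cacc}. The right side tends to zero and $\mathcal Q\ge0$, so $\mathcal N=0$ a.e. Hence $\Theta'=\Theta$.
\end{proof}

\section{Lower bounds for conformal factors}\label{sec:lower}

We now work with smooth metrics on subsets of $\Rn$. We write $\delta$ for the Euclidean metric, $B_r$ for the ball of radius $r$ about the origin, and $Q=[-\frac12,\frac12]^n$. Weak solutions transform in the usual way under diffeomorphisms and smooth conformal changes. In particular, suppose that $\Theta$ is a weak solution for $h$. Then $r^{-(n-2)/2}\Theta((x-x_0)/r)$ is a weak solution for the metric with components $h_{ij}((x-x_0)/r)$. We call this metric the \emph{copy of $h$ in the cube $x_0+rQ$}.

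\subsection{Comparison and corrugation}
The following comparison principle is proved by the argument of Brezis and Oswald \cite{BO}.

\begin{lemma}\label{lem:comp}
Let $h$ be a smooth metric and $\Theta$ a weak solution for $h$ near the closure of a ball $\Omega$. Let $Z\subset\Omega$ be compact, possibly empty. Suppose $v\in C^1(\bar\Omega)$ satisfies $v\le0$ on $\partial\Omega$, $v\le\Theta$ a.e.\ near $Z$, and
\[
-a\Delta_hv+\R[h]v+bv^q\le0\quad\text{weakly on }\{v>0\}\setminus Z .
\]
Then $v\le\Theta$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\phi=(v_+^2-\Theta^2)_+$. Both $\phi$ and $\phi/v$ are Lipschitz functions of $v$ and of $\min(\Theta,\sup v_+)\in W^{1,2}(\Omega)$. They vanish near $Z$ and are bounded by a multiple of $v_+$, so they lie in $W^{1,2}_0(\{v>0\}\setminus Z)$. Test the inequality with $\phi/v$, test \eqref{eq:logY} with $\phi$, and subtract. The curvature terms cancel, and we are left with
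\[
\int_{\{v>\Theta\}}\Big[a(v^2+\Theta^2)|d\log v-d\ell|_h^2+b(v^{q-1}-\Theta^{q-1})(v^2-\Theta^2)\Big]dV_h\le0 .
\]
Hence $\{v>\Theta\}$ has measure zero.
\end{proof}

Lohkamp \cite{Loh} showed that scalar curvature can be lowered by $C^0$-small perturbations. We need only a simple instance of this. Corrugations of the form below are also used in \cite{Wan}, following work of Aliouane, Rifford and Theilli\`ere.

\begin{lemma}\label{lem:seed}
For each $\eta>0$ there are a constant $c_\eta>0$ and a smooth metric $h_*$ on $\Rn$, with $\supp(h_*-\delta)\subset B_{1/8}$ and $|h_*-\delta|_\delta\le\eta$, such that every weak solution for $h_*$ on the interior of $Q$ satisfies $\Theta\ge c_\eta$ a.e.\ on $B_{1/4}$.
\end{lemma}

\begin{proof}
Choose a nonzero $\chi\in C_c^\infty(B_{1/8})$, put $w=\lambda^{-1/2}\chi(x)\sin(\lambda x_1)$, and let
\[
h_*=dx_1^2+e^{2w}dx_2^2+e^{-2w}dx_3^2+\sum_{i>3}dx_i^2 .
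\]
In the scalar curvature of a diagonal metric, each term involves derivatives in only one coordinate direction. The terms with $x_1$-derivatives sum to $-2(\partial_1w)^2$, and the others are $O(\lambda^{-1/2})$. Thus
\[
\R[h_*]=-2\lambda\chi^2\cos^2(\lambda x_1)+O(1),
\]
while $h_*\to\delta$ uniformly as $\lambda\to\infty$. Using $\chi$ as a test function, we see that the first Dirichlet eigenvalue $\lambda_1$ of $-a\Delta_{h_*}+\R[h_*]$ on $B_{1/3}$ is negative for large $\lambda$. Let $v$ be a positive first eigenfunction, scaled so that $bv^{q-1}\le|\lambda_1|$. Lemma \ref{lem:comp} gives $\Theta\ge v$.
\end{proof}

\subsection{A barrier on a Cantor set}
Fix $\beta>\frac{n-2}4$. Define $A_k$ and $r_k$ for $k\ge0$ by
\[
A_k=(1+k/k_0)^\beta=2^{nk}r_k^{(n-2)/2}.
\]
Then $r_0=1$, and $r_k/r_{k-1}=2^{-2n/(n-2)}(A_k/A_{k-1})^{2/(n-2)}$ is bounded below. We choose $k_0$ so large that $r_k/r_{k-1}\le\frac14$ and $A_k/A_{k-1}\le2$ for all $k\ge1$. The choice of $\beta$ ensures that
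\begin{equation}\label{eq:cap}
\sum_kA_k^{-(q-1)}<\infty .
\end{equation}

For $c\in\{\pm\frac14\}^n$ let $S_{k,c}(x)=c+(r_k/r_{k-1})x$. For fixed $k$, the $2^n$ cubes $S_{k,c}(Q)$ are disjoint and lie in $\frac34Q$. The \emph{cubes of generation $k$} are the $2^{nk}$ cubes $S_{1,c_1}\circ\dots\circ S_{k,c_k}(Q)$, each of side $r_k$. Let $E_k$ be their union and $E=\bigcap E_k$. Let $Z_k$ be the union of the closed balls of radius $r_k/8$ concentric with them.

Condition \eqref{eq:cap} expresses that $E$ has positive Bessel capacity $C_{2,q'}$. This capacity governs removability for the flat equation \cite{BP,Lab}, and the form of the next barrier comes from that theory. We prove what we need directly.

\begin{lemma}\label{lem:barrier}
There are constants $L,c_*,C>0$, with $Q\subset B_L$, and a unit ball $B_*\subset B_L\setminus Q$, such that the following holds. For every $N\ge1$ there is $v_N\in C^1(\Rn)$ with
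\[
v_N\le0\text{ on }\partial B_L,\qquad v_N\ge c_*\text{ on }B_*,\qquad v_N\le CA_N^{-1}r_N^{-(n-2)/2}\text{ on }\Rn,
\]
and $-a\Delta v_N+b(v_N)_+^q\le0$ on $\Rn\setminus Z_N$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $N$. Let $\nu$ be normalized Lebesgue measure on $Z_N$, and let $U$ be its Newtonian potential, so that $-\Delta U=\nu$. For $k\le N$, a ball of radius $r_k$ meets a bounded number of cubes of generation $k$, and so has $\nu$-measure $O(2^{-nk})$. The density of $\nu$ is $O(2^{-nN}r_N^{-n})$. Splitting the potential at the distances $r_0,\dots,r_N$ gives
\[
U(x)\lesssim(1+|x|)^{2-n}+\sum_{k=0}^Nw_k\mathbf 1_{D_k}(x),\qquad w_k=2^{-nk}r_k^{2-n}=2^{nk}A_k^{-2},
\]
where $D_k$ is the $r_k$-neighborhood of $E_k$. We have $w_{k+1}\ge2w_k$, so at each point the sum is at most twice its largest term. Consequently $U\lesssim w_N=A_N^{-1}r_N^{-(n-2)/2}$. Since $|D_k|\lesssim2^{nk}r_k^n$, we also get
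\[
\int_{\Rn}U^q\lesssim1+\sum_kw_k^q\,2^{nk}r_k^n=1+\sum_kA_k^{-(q-1)}\lesssim1 .
\]

Let $W\ge0$ be the Newtonian potential of $(b/a)U^q$, and let $B_*$ be a unit ball centered at distance $2n$ from the origin. Within distance $1$ of $B_*$, the function $U$ is bounded above and below by positive constants. With the bound on $\int U^q$, this gives $U\ge3c_0>0$ and $W\le C_0$ on $B_*$. Choose $L>2n+1$ so that $U\le c_0$ on $\partial B_L$, and choose $t>0$ with $t^{q-1}C_0\le c_0$. Set
\[
v_N=t(U-c_0)-t^qW .
\]
Then $v_N\le tU$ everywhere, and $-a\Delta v_N=-b(tU)^q$ off $Z_N$. The lemma follows with $c_*=tc_0$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Our metrics are sums of disjointly supported pieces, whose norms are estimated as follows.

\begin{lemma}\label{lem:sum}
Let $\varphi_i$ be smooth functions on $\Rn$ with disjoint supports. Suppose that $\varphi_i$ is supported in a cube of side $l_i\le1$, and that $|\partial^k\varphi_i|\le M_il_i^{-k}$ for $0\le k\le\lceil s\rceil$. Then
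\[
\Big\|\sum\varphi_i\Big\|_{H^{s,p}}^p\lesssim\sum M_i^pl_i^{\,n-sp}.
\]
\end{lemma}

\begin{proof}
For $k=0$ and $k=\lceil s\rceil$, the map $(t_i)\mapsto\sum t_i\varphi_i/M_i$ is bounded from the weighted $\ell^p$ space with weights $l_i^{\,n-kp}$ to $W^{k,p}(\Rn)$. Complex interpolation gives the corresponding bound for $k=s$.
\end{proof}

\subsection{Compressing the Cantor set}\label{ss:compress}
When $sp<(n+2)/2$, it suffices to place a copy of $h_*$ in each cube of a high generation $N$. When $sp=(n+2)/2$, Lemma \ref{lem:sum} bounds the cost of this only by a multiple of $A_N$, and \eqref{eq:cap} forces $A_N\to\infty$. We therefore express the same conformal structure in coordinates in which the cubes are smaller. Quasiconformal maps between Cantor sets of different sizes go back to Gehring and V\"ais\"al\"a \cite{GV}.

Let $\Psi_\eps$ be the time-$\eps$ flow of the vector field $\chi(x)x$, where $\chi$ is smooth, supported in the interior of $Q$, and equal to $1$ near $\frac34Q$. For $\eps\ge0$ we have $\Psi_\eps(x)=e^\eps x$ near $\frac34e^{-\eps}Q$. The metric
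\[
h_\eps=(\det D\Psi_\eps)^{-2/n}\Psi_\eps^*\delta
\]
therefore equals $\delta$ near $\frac34e^{-\eps}Q$, and also off a compact subset of the interior of $Q$. For $\eps\le1$ it satisfies $\|h_\eps-\delta\|_{C^k}\le C_k\eps$ for every $k$.

Given $\eps_1,\dots,\eps_N\ge0$, define the \emph{compressed cubes} by using the maps $S'_{k,c}=e^{-\eps_k}S_{k,c}$ in place of $S_{k,c}$. Those of generation $k$ have side $r_k'=r_ke^{-(\eps_1+\dots+\eps_k)}$, and we denote their union by $E'_k$.

We define diffeomorphisms $F_N,\dots,F_0$ of $\Rn$, each equal to the identity off a compact subset of the interior of $Q$. Let $F_N$ be the identity. Given $F_k$, let
\[
F_{k-1}=\begin{cases}S_{k,c}\circ F_k\circ(S'_{k,c})^{-1}&\text{on each }S'_{k,c}(Q),\\ \Psi_{\eps_k}&\text{elsewhere.}\end{cases}
\]
Both formulas give $x\mapsto e^{\eps_k}x$ near the boundaries of these cubes, so $F_{k-1}$ is a diffeomorphism. The map $F=F_0$ has the following properties.
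\begin{itemize}
\item It takes each compressed cube onto the corresponding original cube, and it is a homothety on each compressed cube of generation $N$.
\item If $Q'$ is a compressed cube of generation $k<N$, then on $Q'\setminus E'_{k+1}$ it equals $\Psi_{\eps_{k+1}}$ composed on both sides with homotheties. On this set $(\det DF)^{-2/n}F^*\delta$ is the copy of $h_{\eps_{k+1}}$ in $Q'$.
\end{itemize}

\subsection{Nonexistence}
Suppose that \eqref{eq:range} fails. If $sp=(n+2)/2$, then $s<2$ and hence $p-1>\frac{n-2}4$. In this case we fix $\beta$ so that
\begin{equation}\label{eq:beta}
\frac{n-2}4<\beta<p-1 .
\end{equation}
If $sp<(n+2)/2$, any $\beta>\frac{n-2}4$ will do.

\begin{proposition}\label{prop:block}
For every $\eta>0$ there is a smooth metric $h$ on $\Rn$, with $h-\delta$ supported in $Q$ and of norm at most $\eta$ in both $C^0$ and $H^{s,p}$, such that every weak solution for $h$ on $B_{2L}$ satisfies $\Theta\ge c_*$ a.e.\ on $B_*$.
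\end{proposition}

The point is that $L$, $c_*$ and $B_*$, which come from Lemma \ref{lem:barrier}, do not depend on $\eta$.

\begin{proof}
Take $h_*$ and $c_\eta$ from Lemma \ref{lem:seed}. Let $h^\sharp$ be the metric that equals the copy of $h_*$ in each cube of generation $N$, and equals $\delta$ elsewhere. It is Euclidean off $Z_N$. Every weak solution $\Theta$ for $h^\sharp$ on $B_{2L}$ satisfies $\Theta\ge c_\eta r_N^{-(n-2)/2}$ near $Z_N$. Since $A_N\to\infty$, this bound exceeds $\sup v_N$ for all large $N$. Lemma \ref{lem:comp} then gives $\Theta\ge v_N\ge c_*$ on $B_*$.

Now set $h=(\det DF)^{-2/n}F^*h^\sharp$. Because $F$ is the identity off $Q$, weak solutions for $h$ satisfy the same bound on $B_*$. The tensor $h-\delta$ is a sum of disjointly supported pieces: a copy of $h_{\eps_{k+1}}-\delta$ in each compressed cube of generation $k<N$, and a copy of $h_*-\delta$ in each compressed cube of generation $N$. If all $\eps_k\le1$, we obtain $\|h-\delta\|_{C^0}\le\max(\eta,C\max_k\eps_k)$ and, by Lemma \ref{lem:sum},
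\begin{equation}\label{eq:cost}
\|h-\delta\|^p_{H^{s,p}}\le C\sum_{k<N}\eps_{k+1}^p\,2^{nk}(r_k')^{n-sp}+C_\eta2^{nN}(r'_N)^{n-sp}.
\end{equation}

If $sp<(n+2)/2$, take every $\eps_k=0$. The right side of \eqref{eq:cost} is then $C_\eta A_Nr_N^{(n+2)/2-sp}$, which tends to zero as $N\to\infty$.

If $sp=(n+2)/2$, choose a large integer $J$, and take $\eps_k=0$ for $k\le J$ and $\eps_k=1/J$ for $k>J$. For $k\ge J$ we have
\[
2^{nk}(r_k')^{n-sp}=A_k\exp\Big(-\frac{(n-2)(k-J)}{2J}\Big).
\]
Since $A_k\lesssim k^\beta$, the sum in \eqref{eq:cost} is $O(J^{\beta+1-p})$, uniformly in $N$. By \eqref{eq:beta} it is as small as we please for large $J$. With $J$ fixed, the last term in \eqref{eq:cost} tends to zero as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}(2)]
Start with a smoothly compactified asymptotically hyperbolic metric on $M$ that is Euclidean in a coordinate ball centered at $o$. For each large $i$, choose finitely many disjoint balls of radii $2Ll_j$ in the shell $\{2^{-i-1}<|x|<2^{-i}\}$, with $\sum l_j^{\,n-2}\ge1$. This is possible because a fixed shell contains on the order of $l^{-n}$ disjoint balls of radius $2Ll$ as $l\to0$. We obtain a sequence of disjoint balls $x_j+l_jB_{2L}$, accumulating only at $o$, with $\sum_jl_j^{\,n-2}=\infty$.

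In the cube $x_j+l_jQ$ insert a copy of the metric from Proposition \ref{prop:block}. Take $\eta=\eta_j$ so small that the rescaled perturbation has norm at most $2^{-j-1}$ in $C^0$ and in $H^{s,p}$. The resulting metric is continuous and is smooth away from $o$. It differs from the original metric by a compactly supported $H^{s,p}$ tensor, and so is of class $\sX^{s,p;m}$.

A weak solution on a punctured neighborhood of $o$ satisfies $\Theta\ge c_*l_j^{-(n-2)/2}$ on $x_j+l_jB_*$ for all large $j$. Hence
\[
\int_{x_j+l_jB_*}\Theta^{q-1}\,dx\gtrsim l_j^{\,n-2},
\]
and the sum over $j$ diverges.
\end{proof}

The same metric admits no positive distributional solution of \eqref{eq:Y} in $L^q_\loc$ near $o$. Indeed, away from $o$ such a function is a subsolution of a linear equation with smooth coefficients. It is therefore locally bounded, then smooth and positive, and so is a weak solution on a punctured neighborhood of $o$.

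\subsection{Nonuniqueness}
We use the following results of Loewner and Nirenberg \cite{LN}; see also \cite{ACF}. On a smooth bounded domain $\Omega\subset\Rn$ there is a unique positive solution $U_\Omega$ of $a\Delta U=bU^q$ that tends to infinity at $\partial\Omega$. It satisfies $d^{(n-2)/2}U_\Omega=1+O(d)$, where $d$ is the distance to $\partial\Omega$. By the maximum principle, $U_\Omega$ decreases as $\Omega$ increases. Comparison with balls gives $U_\Omega\le(2/d)^{(n-2)/2}$.

\begin{proof}[Proof of Theorem \ref{thm:unique}(2)]
Let $M=B_T$ with $T>2L$, and let $\rho=(T^2-|x|^2)/(2T)$. Then $\rho^{-2}\delta$ is the hyperbolic metric, and $U_0:=U_{B_T}=\rho^{-(n-2)/2}$. Fix $T$ so large that $U_0<c_*$ on $B_*$.

By the maximum principle, $U_{B_T\setminus Z_N}\ge v_N\ge c_*$ on $B_*$. By interior estimates, a subsequence of these functions converges on $B_T\setminus E$ to a solution $U_1\ge U_0$. It satisfies $U_1\ge c_*$ on $B_*$, so $U_1\ne U_0$. On $Q\setminus E$ we have
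\[
1\lesssim U_i\lesssim\dist(\cdot,E)^{-(n-2)/2},\qquad|\partial\log U_i|\lesssim\dist(\cdot,E)^{-1},\qquad i=0,1;
\]
the second bound follows from the first by the Harnack inequality and interior gradient estimates. Comparison with the solution on the annulus $B_T\setminus\bar B_L$ shows that $U_1/U_0=1+O(\rho)$ near $\partial B_T$. Interior estimates for the hyperbolic metric then show that $U_1/U_0$ has bounded Euclidean gradient there.

Carry out the construction of \S\ref{ss:compress} with all $\eps_k$ equal to a constant $\eps$. Since $sp<n$ and $r'_k\le e^{-k\eps}$, we can fix $\eps$ so large that
\begin{equation}\label{eq:thin}
\sum_k2^{nk}(r_k')^{n-sp}<\infty .
\end{equation}
Increasing $N$ does not change $F$ off $E'_N$. In the limit we therefore obtain a diffeomorphism $F\colon\Rn\setminus E'\to\Rn\setminus E$, where $E'=\bigcap E'_k$ has measure zero. Let $h=(\det DF)^{-2/n}F^*\delta$. This metric is made of copies of the single metric $h_\eps$, so it satisfies \eqref{eq:bounded}. By Lemma \ref{lem:sum} and \eqref{eq:thin}, $h-\delta\in H^{s,p}$. Thus $g=\rho^{-2}h$ is asymptotically hyperbolic of class $\sX^{s,p;m}$.

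The functions
\[
\Theta_i=\rho^{\frac{n-2}2}(\det DF)^{\frac{n-2}{2n}}\,U_i\circ F,\qquad i=0,1,
\]
satisfy $\Theta_i^{q-1}g=F^*(U_i^{q-1}\delta)$, so they are smooth solutions off $E'$. They differ on $B_*$. Near $\partial M$ they are Lipschitz, with boundary value $1$.

It remains to examine them near $E'$. Let $d=\dist(\cdot,E')$. On $E_k'\setminus E'_{k+1}$, the function $d$ is comparable to $r'_k$, the distance from $F(x)$ to $E$ is comparable to $r_k$, and the singular values of $DF$ are comparable to $r_k/r'_k$. Hence on $Q\setminus E'$,
\[
1\lesssim\Theta_i^{\frac2{n-2}}\lesssim d^{-1},\qquad|\partial\log\Theta_i|+|\partial h|\lesssim d^{-1},\qquad|\partial^2h|\lesssim d^{-2}.
\]
By \eqref{eq:thin}, $d^{-sp}$ is integrable on $Q$, and $sp\ge(n+2)/2$. Multiply a test function by a cutoff that vanishes on $\{d\le t\}$, equals $1$ on $\{d\ge2t\}$, and has gradient $O(1/d)$. Every integrand in the weak forms of \eqref{eq:Y} and \eqref{eq:logY} is then $O(d^{-(n+2)/2})$, uniformly in $t$. Letting $t\to0$ shows that both equations hold across $E'$. The same cutoffs show that the classical derivatives of the functions concerned are their weak derivatives. Finally, on $Q$ each integrand in Theorem \ref{thm:exist}(1) is $O(d^{-sp})$, so both solutions satisfy the bounds stated there.
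\end{proof}

\subsection{Unbounded conformal factors}

\begin{proof}[Proof of Theorem \ref{thm:unique}(3)]
Near the origin let $r=|x|$, $\omega=\log(1/r)$, and $F(x)=\omega x$. The metric
\[
h=\omega^{-2}F^*\delta=\delta+(\omega^{-2}-2\omega^{-1})\,dr^2
\]
is continuous and satisfies $|\partial^k(h-\delta)|\le C_kr^{-k}\omega^{-1}$. Decompose $h-\delta$ with a dyadic partition of unity, and apply Lemma \ref{lem:sum} separately to the even and odd pieces. Since $\sum_jj^{-p}2^{-j(n-sp)}<\infty$ for $sp\le n$, we find that $h\in H^{s,p}$ near $0$. Let $g$ be an asymptotically hyperbolic metric that equals $h$ in a small coordinate ball and whose compactification is smooth away from its center. Then $g$ is of class $\sX^{s,p;m}$.

Suppose that $\Theta$ is a bounded weak solution near $0$. Testing \eqref{eq:logY} with $\Theta\phi$ shows that it solves \eqref{eq:Y} away from $0$, so it is smooth and positive there. Then $U=(\omega^{-(n-2)/2}\Theta)\circ F^{-1}$ is a positive solution of $a\Delta U=bU^q$ on a punctured ball, and $U\to0$ at the center. Since $U$ is bounded, the singularity is removable. The extended solution is nonnegative and vanishes only at the center, which contradicts the strong maximum principle.
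\end{proof}

\end{document}
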